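\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
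\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}

\title{Simple Lie Algebras of Jacobi Matrices\\ and Their Fock Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent
{\bf Abstract.} Let $\fg$ be a simple $\Z$-graded complex Lie algebra generated by finitely many homogeneous components, which may be infinite-dimensional. Suppose that $\fg$ has a nontrivial irreducible projective module $W$ with bounded multiplicities. We prove that $\fg$ is finite-dimensional, a loop algebra, or one of the two Witt algebras, or else $\fg$ is dense in $\fgl(W)$, $\fso(W)$, or $\fsp(W)$. In the dense case, the associated bosonic and fermionic Fock spaces have the same submodules as they do for the classical algebra.
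\end{small}

\vskip.25truein
\section{Introduction}

Many Lie algebras act on Fock space because they act by band matrices on a space of one-particle states. E.~Date, M.~Jimbo, M.~Kashiwara, and T.~Miwa \cite{DJKM} and V.G.~Kac and D.H.~Peterson \cite{KP} constructed the Fock representation of the algebra of all such matrices, called generalized Jacobi matrices. Related constructions were given by A.J.~Feingold and I.B.~Frenkel \cite{FF} for the classical affine algebras, and by Y.~Gao \cite{G} for matrices over a quantum torus. M.~Lau \cite{L} extended the method to an arbitrary Lie algebra with a suitably polarized module $W$. His construction leaves open which Lie algebras can occur, and when the charge sectors of Fock space are irreducible.

In the affine, Virasoro, quantum torus, and differential operator examples of \cite{L}, the module $W$ is $\Z$-graded with bounded multiplicities. These examples behave in two ways. Loop algebras and the Witt algebra have homogeneous components of bounded dimension. The other algebras have infinite-dimensional components and are dense in the algebra of all Jacobi matrices. Density underlies the work of Kac and A.~Radul \cite{KR} on $\mathcal{W}_{1+\infty}$ and its extensions to subalgebras of classical type (\cite{KWY}, \cite{W}). In each case it is verified from explicit formulas.

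We show that no other behaviour is possible for a simple graded Lie algebra $\fg$ generated by finitely many homogeneous components. {\em If $\fg$ has a nontrivial irreducible projective module $W$ with bounded multiplicities, then either $\fg$ is finite-dimensional, a loop algebra, $\Der\C[t]$, or $\Der\C[t,t^{-1}]$, or it is dense, up to scalars, in $\fgl(W)$, $\fso(W)$, or $\fsp(W)$} (Theorem \ref{main}). We assume nothing about the matrix entries or the growth of $\fg$. Nor do we assume unitarity, a root decomposition, or a Virasoro subalgebra. In the dense case, the theorem determines the closure of $\fg$ rather than $\fg$ itself, and this is enough to determine the submodules of Fock space (Corollary \ref{fock}).

The closest earlier result is O.~Mathieu's classification of simple graded Lie algebras of finite growth (\cite{M1}, \cite{M2}), conjectured by Kac \cite{K}. It imposes a growth condition on the algebra, and so excludes $\mathcal{W}_{1+\infty}$ and its relatives with their usual gradings. We impose the condition on a module, and use Mathieu's theorem after proving that an algebra which is not dense has finite growth. A.A.~Baranov \cite{Ba} classified simple Lie algebras of finite rank operators, and I.~Penkov and V.~Serganova \cite{PS} studied tensor modules over subalgebras assumed to be dense. For conformal algebras, C.~Boyallian, Kac, and J.I.~Liberati \cite{BKL} proposed an analogous theorem of Burnside type, which we do not address.

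The proof uses the weights of $W$ for a Cartan subalgebra of the {\em closure} of $\fg$. If the weights contain a suitable infinite arithmetic progression, we show that $\fg$ has finite growth. The main tool is Proposition \ref{remote}, which combines cyclicity of the trace, as in Y.~Zhu's recursion \cite{Z}, with a recurrence argument for paths. Otherwise we show that all roots are integrable, and apply the structure theory of K.-H.~Neeb and N.~Stumme (\cite{Ne}, \cite{St}, \cite{NS}).

\section{Bounded Modules and Traces}

All vector spaces are complex. Gradings are by $\Z$ unless stated otherwise.

\begin{definition}
A graded space $M=\bigoplus M_n$ is {\bf bounded} if there is a $d$ such that $\dim M_n\leq d$ for all $n$. A graded Lie algebra $\fa$ is {\bf boundedly generated} if it is generated by $\bigoplus_{|k|\leq R}\fa_k$ for some $R\geq 1$. It is {\bf small} if $\dim\fa_k\leq C(|k|+1)$ for some $C$ and all $k$.
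\end{definition}

Finitely generated graded algebras are boundedly generated. A graded module is {\it irreducible} if it has no proper nonzero graded submodule. A graded Lie algebra is {\it simple} if it is nonabelian and has no proper nonzero graded ideal.

For the first lemma, let a Lie algebra $\fa$ and a module $M$ be graded by any abelian group, with each $M_\mu$ finite-dimensional. A {\it word} is a formal product of homogeneous elements of $\fa$, called its {\it letters}. If $w$ has degree $0$, then $\tr_\mu(w)$ denotes its trace on $M_\mu$. A {\it contraction} of $w$ is a word obtained by reordering the letters and replacing two of them by their commutator.

\begin{lemma}\label{rec}
If a word $w$ of degree $0$ has a letter of degree $\gamma$, then there are contractions $w_i',w_j''$ of $w$ such that, for all $\mu$,
$$\tr_\mu(w)-\tr_{\mu-\gamma}(w)=\sum_i\tr_\mu(w_i')+\sum_j\tr_{\mu-\gamma}(w_j'').$$
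\end{lemma}

\proof Let $b$ be that letter and $u$ the product of the others. Both $bu$ and $ub$ differ from $w$ by sums of contractions, and $\tr_\mu(bu)=\tr_{\mu-\gamma}(ub)$.\qed

For the rest of this section, $\fa$ is $\Z$-graded and generated in degrees $|k|\leq R$, and $\dim M_n\leq d$. An element $a$ {\it vanishes up to $N$} if $aM_n=0$ for $|n|\leq N$. For a word $u=a_1\cdots a_s$, put $\|u\|=\sum|\deg a_i|$. We will use the following condition on an integer $N_0\geq 0$:

\begin{itemize}
\item[(F)] Every element of $\fa_0$ which vanishes up to $N_0$ acts as zero on every composition factor of every $\fa_0$-module $M_n$.
\end{itemize}

\begin{lemma}\label{short}
Assume {\rm (F)}. Let $w$ be a word of degree $0$ consisting of a letter $a$ and the letters of a word $u$, in any order. If $a$ vanishes up to $N_0+2\|u\|$, then $\tr_n(w)=0$ for all $n$.
\end{lemma}

\proof If all letters of $u$ have degree $0$, so does $a$, and (F) applies. In general we use induction on the number of letters. Contracting two letters of $u$ does not increase $\|u\|$. If $b$ is a letter of $u$, then $[b,a]$ vanishes up to $N_0+2\|u\|-|\deg b|$. Thus every contraction of $w$ satisfies the hypothesis.

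Choose a letter of $u$ of degree $j\neq 0$. By Lemma \ref{rec}, $\tr_n(w)$ has period $|j|\leq\|u\|$ in $n$. When $|n|\leq\|u\|$, the word $w$ kills $M_n$, since $a$ is applied in a degree of absolute value at most $2\|u\|$. Hence the trace is always zero.\qed

To pass from short words to long ones, we show that long words can be shortened on long intervals. A {\it path} is a word whose letters have degrees in $[-R,R]$. The empty word is allowed.

\begin{lemma}\label{paths}
There is a constant $C_1$ with the following property. For every $r$, there are arbitrarily long intervals $I$ of positive integers such that, for $n\in I$, every path of degree $j$ with at most $r$ letters agrees on $M_n$ with a linear combination of paths of degree $j$ with at most $C_1(|j|+1)$ letters.
\end{lemma}

\proof Divide $\Z$ into blocks $B_i=\{iR,\ldots,iR+R-1\}$. Each letter of a path changes the block index by at most $1$. Let
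$$A_i(r)\subseteq\bigoplus_{n,n'\in B_i}\Hom(M_n,M_{n'})$$
be spanned by the maps $M_n\rightarrow M_{n'}$ given by paths with at most $r$ letters. Then $\dim A_i(r)\leq (Rd)^2$.

Recall that a set of positive integers is {\it piecewise syndetic} if, for some $g$, there are arbitrarily long intervals in which it meets every set of $g$ consecutive integers. Let $p$ be the largest integer such that
$$P=\{i>0\ |\ \dim A_i(r_0)\geq p\}$$
is piecewise syndetic for some $r_0$. Fix this $r_0$ and a corresponding $g$.

We may assume $r\geq r_0$. The set $P'=\{i>0\ |\ \dim A_i(r)>p\}$ is not piecewise syndetic. So for each $\ell$, every sufficiently long interval contains $\ell$ consecutive integers outside $P'$. Call $i$ {\it good} if $A_i(r)=A_i(r_0)$; this holds for $i\in P\setminus P'$. We obtain arbitrarily long intervals $K$ in which any $g$ consecutive integers include a good one. Let $I$ be the union of the blocks $B_i$ with $i\in K$ at distance more than $r+g$ from the ends of $K$.

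Let $n\in I$, and let $u$ be a path of degree $j$ with at most $r$ letters. Choose good indices $i_-\leq i_+$ enclosing the block indices of $n$ and $n+j$, with $i_+-i_-\leq|j|+2g$. Apply $u$ to $M_n$ one letter at a time. Each excursion above $B_{i_+}$ begins and ends in $B_{i_+}$, so it can be replaced by a linear combination of paths with at most $r_0$ letters. The same is true below $B_{i_-}$. Thus $u$ agrees on $M_n$ with a combination of paths confined to the blocks with indices in $[i_--r_0,i_++r_0]$.

Let $Y$ be the sum of the $M_m$ over these blocks. Let $H_\ell\subseteq\Hom(M_n,Y)$ be the graded subspace spanned by the confined paths, of any degree, with at most $\ell$ letters. If $H_{\ell+1}=H_\ell$, then all later terms equal $H_\ell$. The sequence is therefore constant once
$$\ell\geq Rd^2(|j|+2g+2r_0+1)\geq\dim\Hom(M_n,Y).$$
Since $g$ and $r_0$ do not depend on $r$, the lemma follows.\qed

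Assuming (F), put $C=N_0+2RC_1$, and call $a\in\fa_k$ {\it remote} if it vanishes up to $C(|k|+1)$. The remote elements form a subspace of codimension at most $d^2\big(2C(|k|+1)+1\big)$ in $\fa_k$.

\begin{proposition}\label{remote}
Assume {\rm (F)}. Let $w_1,\ldots,w_t$ be words of degree $0$, each with a remote letter. Then there are arbitrarily long intervals of positive integers $n$ on which $\tr_n(w_1)=\cdots=\tr_n(w_t)=0$.
\end{proposition}

\proof Expanding the other letters in generators, we may assume that each word has the form $u_1au_2$, where $a\in\fa_k$ is remote and $u_1,u_2$ are paths. Then
$$\tr_n(u_1au_2)=\tr_{n'}(u_2u_1a),\qquad n'=n+\deg u_2.$$
Apply Lemma \ref{paths} with $r$ at least the number of letters in each word. If $n'+k\in I$, we may replace $u_2u_1$ on $M_{n'+k}$ by a combination of paths $u$ with $\|u\|\leq RC_1(|k|+1)$. Lemma \ref{short} gives $\tr_{n'}(ua)=0$. The finitely many shifts $n'+k-n$ do not depend on $I$, so it suffices to shorten $I$ by a fixed amount.\qed

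\section{Weights and Rays}

For a bounded space $W$, let
$$\fgl(W)=\bigoplus_{k\in\Z}\fgl(W)_k,\qquad \fgl(W)_k=\prod_{n\in\Z}\Hom(W_n,W_{n+k}).$$
In a homogeneous basis ordered by degree, these operators have finitely many nonzero diagonals. Give $\fgl(W)_k$ the product of the discrete topologies. The bracket is continuous, and closures are always taken degree by degree. We write $\fso(W)$ or $\fsp(W)$ for the subalgebra preserving a nondegenerate symmetric or skew-symmetric form which pairs $W_n$ only with $W_{c-n}$, for some fixed $c$.

Throughout \S\S3--5, $W$ is infinite-dimensional with $\dim W_n\leq d$. We let $\fg\subseteq\fgl(W)$ be a perfect graded subalgebra, generated in degrees $|k|\leq R$, for which $W$ is irreducible. Let $D$ act as $n$ on $W_n$, and put $\fG=\overline{\fg}+\C D$.

Each $\fG_k$ is closed, so it is the inverse limit of its finite-dimensional restrictions $\fG_k(N)$ to $\bigoplus_{|n|\leq N}W_n$. Cartan subalgebras lift along surjections \cite[15.4]{H}. We can therefore choose Cartan subalgebras of the $\fG_0(N)$, each mapping onto the previous one. Let $\fh\subseteq\fG_0$ be their inverse limit. It contains $D$, which is central in $\fG_0$.

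Decompose $W=\bigoplus_{\mu\in\Sigma}W^\mu$ into generalized weight spaces for $\fh$. The weights $\mu\in\Sigma$ vanish on $[\fh,\fh]$, and $W^\mu$ has degree $\mu(D)$. For $\ga\in\fh^*$, set
$$L^\ga=\{x\in\fG\ |\ xW^\mu\subseteq W^{\mu+\ga}\hbox{ for all }\mu\},\qquad L=\bigoplus_\ga L^\ga.$$
The generalized weight decompositions of the $\fh$-modules $\fG_k(N)$ are compatible. Hence each element of $\fG$ is a convergent sum of components in the $L^\ga$, and these components depend continuously on it. In particular, $L$ is dense in $\fG$. Also $L^0=\fh$, since a Cartan subalgebra is its own generalized zero weight space.

The nonzero $\ga$ with $L^\ga\neq0$ are the {\it roots}. They are differences of weights. Any linear combination of weights extends to a continuous functional on $\fG$ which is zero on all root spaces. A subspace of $L$ is {\it root-graded} if it is the sum of its intersections with the $L^\ga$. Put
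$$\fn=\bigcap_{\mu\in\Sigma}\ker\mu\subseteq\fh,\qquad\fh^\ga=[L^\ga,L^{-\ga}],\qquad\fh'=\fh\cap[L,L]=\sum_\ga\fh^\ga.$$
Over either $L$ or $\fg+\C D$, the module $W$ is simple and has only scalar endomorphisms, so Jacobson's density theorem applies.

\begin{lemma}\label{red}
Let $\fa$ be a root-graded subalgebra of $L$ containing $\fh$, and let $X$ be a finite $\fa$-stable sum of spaces $W^\mu$. Let a bar denote the action on the direct sum of the composition factors of $X$.
\begin{itemize}
\item[{\rm (i)}] The algebra $\bar\fa$ is reductive, and $\bar\fh$ is a Cartan subalgebra acting diagonalizably. Its root spaces are the nonzero images of the $\fa\cap L^\ga$ with $\ga\neq0$.
\item[{\rm (ii)}] If $\fk$ is a root-graded ideal of $\fa$ and the weights of $X$ vanish on $\fk\cap\fh$, then $\bar\fk=0$.
\end{itemize}
\end{lemma}

\proof Since $\bar\fa$ has a faithful semisimple module, it is reductive and its center acts diagonalizably. If $\fa\cap L^\ga$ has nonzero image, then $\ga$ is a difference of weights of $X$, so it factors through $\bar\fh$. Thus the nilpotent algebra $\bar\fh$ is its own generalized zero weight space, which proves (i). In (ii), the ideal $\bar\fk$ meets $\bar\fh$ trivially, so it is zero.\qed

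\begin{definition}
A weight is {\bf inert} if it vanishes on $\fh'$. A {\bf ray} is a subset $\{\gl+n\gd\ |\ n\geq0\}$ of $\Sigma$ with $\gd\neq0$.
\end{definition}

Exactly one of the following holds:
\begin{itemize}
\item[(I)] Some ray contains a weight which is not inert.
\item[(II)] All weights are inert.
\item[(III)] Some weight is not inert, but every weight on a ray is inert.
\end{itemize}

\section{Small Quotients}

\begin{proposition}\label{caseI}
In case {\rm (I)}, $\fg$ has a nonzero small graded quotient.
\end{proposition}

\proof Let $\{\gl+n\gd\}$ be the ray. Since each $W_m$ has finitely many weights, $\gd(D)\neq0$. Reversing the grading if necessary, assume $\gd(D)>0$.

We first reduce to a finitely generated group of roots. Let $\Delta$ be the set of roots $\gb$ such that $\gl$ or $\gd$ is nonzero on $\fh^\gb$. For $\gb\in\Delta$, the weight $\gl+n\gd$ is nonzero on $\fh^\gb$ for all but at most one $n$. For these $n$, at least one of $\gl+n\gd\pm\gb$ is a weight. Suppose $\gb_1,\ldots,\gb_s\in\Delta$ satisfy $\gb_i\pm\gb_j\notin\Z\gd$ for $i\neq j$. Taking $0\leq n\leq N$, we obtain at least $sN/2$ distinct weights, with degrees in an interval of length $N\gd(D)+O(1)$. Therefore $s\leq 2d\,\gd(D)$. It follows that the group $Q$ generated by $\gd$ and $\Delta$ is finitely generated.

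Let
$$J=\{x\in\fG\ |\ \gl(u.x)=\gd(u.x)=0\hbox{ for all }u\in\mathcal{U}(\fG)\},$$
where the action is the adjoint one. This is the largest ideal killed by $\gl$ and $\gd$, and it is closed and graded. It does not contain $\fg$, because $\fh'\subseteq\overline\fg$. We will show that $\fG/J$ is small.

The subalgebra generated by the $L^\gb$ with $\gb\notin Q$ is a root-graded ideal of $L$. Its intersection with $\fh$ lies in $\sum_{\gb\notin Q}\fh^\gb$, so it is killed by $\gl$ and $\gd$. Its closure is an ideal of $\fG$ with the same property. Hence $L^\gb\subseteq J$ for $\gb\notin Q$. Let $\fa$ be generated by the $L^\ga$ with $\ga\in Q$ and $|\ga(D)|\leq R$. The closure of $\fa+J$ is a subalgebra containing $\fG_k$ for $|k|\leq R$, so $\fa+J$ is dense in $\fG$.

We apply \S2 to $\fa$ and $M=\bigoplus_{\mu\in\gl+Q}W^\mu$. The weights of $M$ span a finite-dimensional space. Choose $N_0$ so that this space is spanned by those weights of $M$ with $|\mu(D)|\leq N_0$. The elements of $\fa_0$ which vanish on $M$ up to $N_0$ form a root-graded ideal $\fk$, and all weights of $M$ vanish on $\fk\cap\fh$. By Lemma \ref{red}(ii), condition (F) holds.

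We claim that every remote element $a\in\fa$ lies in $J$. The components of a remote element are remote, so assume $a\in L^\ga$. Consider
$$b=[x_1,[x_2,\ldots,[x_s,a]\ldots]],\qquad x_i\in\fa\cap L^{\ga_i},\quad s\geq0.$$
If $\ga+\sum\ga_i\neq0$, then $\gl(b)=\gd(b)=0$. Otherwise $b\in\fh$, and each of $b,b^2,\ldots,b^d$ is a linear combination of words containing $a$. By Proposition \ref{remote}, their traces on $M_n$ vanish on arbitrarily long intervals of positive integers. For such $n$, the operator $b$ is nilpotent on $M_n$. A sufficiently long interval contains the degrees of two weights of the ray, so again $\gl(b)=\gd(b)=0$. These equalities also hold if some $x_i$ lies in $J$. By continuity they hold for all $x_i\in\fG$, and the claim follows.

Thus $(\fa+J)/J$ is small. Each $(\fa+J)_k$ is a finite-dimensional extension of the closed subspace $J_k$, so it is closed. Since it is also dense, it equals $\fG_k$.\qed

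\begin{proposition}\label{caseII}
In case {\rm (II)}, $\fg$ is small.
\end{proposition}

\proof Apply Lemma \ref{red}(ii) to the degree zero subalgebra $L_0$, its ideal $[L,L]_0$, and $X=W_n$. The algebras $L_0$ and $\fg_0$ have the same invariant subspaces in $W_n$. Since $\fg$ is perfect, $\fg_0$ lies in the closure of $[L,L]_0$. Hence $\fg_0$ acts as zero on all composition factors of all $W_n$. In particular, (F) holds for $\fa=\fg$ and $M=W$.

Let $w$ be a nonempty word of degree $0$ in $\fg$. If all its letters have degree $0$, then $\tr_n(w)=0$. By Lemma \ref{rec} and induction, in every case the function $n\mapsto\tr_n(w)$ is killed by a product of difference operators $f(n)\mapsto f(n)-f(n-j)$ with $j\neq0$. Such a function is zero if it vanishes on a sufficiently long interval. By Proposition \ref{remote}, every word with a remote letter therefore has trace zero on every $W_n$.

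On the other hand, if $a\in\fg_k$ and $aW_n\neq0$, Jacobson's density theorem gives $u\in\mathcal{U}(\fg)$ of degree $-k$ with $\tr_n(ua)\neq0$. So there are no nonzero remote elements, and $\fg$ is small.\qed

\section{Integrable Roots}

In this section we assume (III). Call a root $\ga$ {\it real} if $\fh^\ga\not\subseteq\fn$. An {\it $\ga$-string} is a maximal subset of $\Sigma$ of the form $\{\mu+j\ga\}$, where $j$ runs over an interval of integers.

\begin{lemma}\label{real}
Let $\ga$ be real.
\begin{itemize}
\item[{\rm (i)}] There is $\ga^\vee\in\fh^\ga$ with $\ga(\ga^\vee)=2$, and $\fh^\ga\cap\ker\ga\subseteq\fn$.
\item[{\rm (ii)}] For $\mu\in\Sigma$, the number $\mu(\ga^\vee)$ is an integer, and $r_\ga\mu=\mu-\mu(\ga^\vee)\ga$ lies in the $\ga$-string of $\mu$. The set $\Sigma\cap(\mu+\Q\ga)$ is finite.
\item[{\rm (iii)}] If $\gb$ is real and $\gb^\vee\in\C\ga^\vee+\fn$, then $\gb\in\Q\ga$.
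\end{itemize}
\end{lemma}

\proof The sum $X$ of the weight spaces in a finite $\ga$-string is stable under $L^{\pm\ga}$, so $\fh^\ga$ has trace zero on it. Hence each weight of the string restricts on $\fh^\ga$ to a multiple of $\ga$. Every member of an infinite string lies on a ray and is inert. The existence of such a string would therefore give $\ga(\fh')=0$.

Some weight is nonzero on $\fh^\ga$. Its string must be finite, so $\ga(\fh^\ga)\neq0$. Thus all $\ga$-strings are finite, and (i) follows.

If the string of $\mu$ has one element, then $\mu(\ga^\vee)=0$. Otherwise apply Lemma \ref{red} to $X$ and the subalgebra $\fa$ generated by $\fh$ and $L^{\pm\ga}$. The image of $\ga^\vee$ is nonzero, so $\ga$ is a root of $\bar\fa$ and this image is its coroot. This gives integrality and invariance of the string under $r_\ga$. It follows that each coset of $\Z\ga$ contains at most one string. If $\ga(D)\neq0$, then $\Sigma\cap(\mu+\Q\ga)$ meets only finitely many such cosets, because degrees are integers. If $\ga(D)=0$, it consists of weights of one $W_n$. This proves (ii).

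For (iii), write $\gb^\vee\equiv c\ga^\vee$ modulo $\fn$, and choose $\mu\in\Sigma$ with $k=\mu(\ga^\vee)\neq0$. Then $c$ is a nonzero rational number, and
$$r_\gb r_\ga\mu=\mu+k(c\gb-\ga),\qquad(c\gb-\ga)(\ga^\vee)=0.$$
Unless $\ga=c\gb$, iteration gives a ray through $\mu$, contrary to (III).\qed

\begin{lemma}\label{rad}
Put $\fr^0=\fn$, and $\fr^\ga=\{x\in L^\ga\ |\ [x,L^{-\ga}]\subseteq\fn\}$ for $\ga\neq0$. Then $\fr=\bigoplus\fr^\ga$ is zero.
\end{lemma}

\proof We first check that $\fr$ is an ideal of $L$. Note that $[\fr^\ga,L^{-\ga}]\subseteq\fn$ for all $\ga$, including $0$. Let $x\in\fr^\ga$, $y\in L^\gb$, and $z\in L^\gamma$, where $\ga+\gb+\gamma=0$ and $\gamma\neq0$. We must show that $h=[[x,y],z]$ lies in $\fn$.

Suppose it does not. The Jacobi identity gives $h\equiv-[[z,x],y]$ modulo $\fn$. So $\gb$ and $\gamma$ are real, and their coroots are proportional modulo $\fn$. By Lemma \ref{real}(iii), $\ga,\gb\in\Q\gamma$. Choose $\mu\in\Sigma$ with $\mu(h)\neq0$. Apply Lemma \ref{red} to $\fa=\bigoplus_{t\in\Q}L^{t\gamma}$ and the finitely many weight spaces on $\mu+\Q\gamma$. If $\ga=0$, then $\bar x$ is both diagonalizable and nilpotent. If $\ga\neq0$, then $\bar x$ lies in a root space and commutes with the opposite root space. In either case $\bar x=0$. Hence $\mu(h)=0$, a contradiction.

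Now use the grading by $\fh^*$. We claim that if $w$ is a word of degree $0$ with a letter in $\fr$, then $\tr_\mu(w)=0$ whenever $\mu(\fh')\neq0$. If all letters lie in $\fh$, this follows from Lie's theorem. Otherwise let a letter have degree $\gamma\neq0$, and use induction on the number of letters. At most one element of $\mu+\Z\gamma$ vanishes on $\fh'$, so one of the two half-lines starting at $\mu$ contains no such element. All contractions of $w$ have a letter in $\fr$. By Lemma \ref{rec}, the trace of $w$ is constant along this half-line. A nonzero constant would give a ray through $\mu$, so the claim holds.

Choose a weight $\mu$ which is not inert. If $0\neq x\in\fr^\ga$, Jacobson's density theorem gives homogeneous $u,u'\in\mathcal{U}(L)$ with $\tr_\mu(u'xu)\neq0$. This contradicts the claim.\qed

\begin{lemma}\label{split}
The algebra $\fh$ is abelian. For every root $\ga$, the space $L^\ga$ is one-dimensional, and $\fs_\ga=L^{-\ga}+\C\ga^\vee+L^\ga$ is a copy of $\fsl_2$ acting locally finitely on $W$ and on $L$.
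\end{lemma}

\proof By Lemma \ref{rad}, $[\fh,\fh]\subseteq\fn=0$, and every root $\ga$ is real. Take an $\ga$-string with more than one element, and form $\bar\fa$ as in the proof of Lemma \ref{real}. If $x\in L^\ga$ and $\bar x=0$, then $\ga$ vanishes on $[x,L^{-\ga}]$. By Lemma \ref{real}(i), $x\in\fr^\ga=0$. Thus $L^\ga$ embeds in a root space of $\bar\fa$ and has dimension $1$. So $\fs_\ga\cong\fsl_2$, and it is locally finite on $W$ because strings are finite.

Let $y$ span a root space $L^\gb$. Then $y$ is an eigenvector for the adjoint action of the Casimir element of $\fs_\ga$. For each $\ga$-string, with space $X$, the restriction $y|_X$ belongs to the locally finite $\fs_\ga$-module $\Hom(X,W)$. The Casimir eigenvalue determines at most one finite-dimensional simple module. Hence there is an $m$, independent of $X$, such that $(\ad L^{\pm\ga})^my$ vanishes on $X$. This proves local finiteness on $L$.\qed

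Lemma \ref{split} says that $L$ is a split Lie algebra all of whose roots are integrable. We use the following structure theorem for such algebras.

\begin{theorem}[{\cite[Theorem VI.3]{Ne}, \cite{St}, \cite{NS}}]\label{ns}
A split complex Lie algebra whose roots are all integrable is locally finite. Its derived algebra is the direct sum of the simple ideals corresponding to the irreducible components of its root system. Each infinite-dimensional summand is isomorphic to a finitary algebra $\fsl$, $\fso$, or $\fsp$, with its standard root decomposition of type $A$, $B$, $C$, or $D$.
\end{theorem}

\begin{proposition}\label{caseIII}
In case {\rm (III)}, either $\fg$ has a nonzero finite-dimensional graded quotient, or $\overline\fg$ is $\fgl(W)$, $\fso(W)$, or $\fsp(W)$.
\end{proposition}

\proof Let $S$ be a simple summand of $[L,L]$. Suppose $S$ is finite-dimensional. Its centralizer in $L$ is an ideal of finite codimension, killed by any root $\ga$ of $S$. The closure of this centralizer is an ideal of finite codimension in $\fG$ which does not contain $\ga^\vee$. Since $\ga^\vee\in\overline\fg$, it does not contain $\fg$, and we have the first alternative.

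Assume now that all summands are infinite-dimensional. Write the roots of $S$ in the usual coordinates $\ep_i$. There are real numbers $d_i$ such that $\ga(D)$ is obtained from $\ga$ by substituting $d_i$ for $\ep_i$. The subalgebra generated by the $L_k$ with $|k|\leq R$ is root-graded and dense, so it contains every root space. Hence the roots of $S$ with $|\ga(D)|\leq R$ span all its roots.

Put $X_N=\{i\ |\ |d_i|\leq N\}$. Suppose that $N\geq R$, that $X_N$ is finite and nonempty, and that $X_{N+R}=X_N$. Consider the linear form sending $\ep_i$ to $0$ for $i\in X_N$, and to the sign of $d_i$ otherwise. It kills every root with $|\ga(D)|\leq R$. It does not kill $\ep_i-\ep_j$ for $i\notin X_N$ and $j\in X_N$, which is impossible. Therefore
\begin{equation}\label{many}
|X_N|\geq cN\quad\hbox{for some }c>0\hbox{ and all large }N.
\end{equation}

Let $\mu\in\Sigma$, and let $\mu_i$ be the coordinates of its restriction to the coroots of $S$. In type $A$ these are defined up to a common constant. By Lemma \ref{real}(ii),
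\begin{equation}\label{step}
\mu(\ga^\vee)>0\quad\hbox{implies}\quad\mu-\ga\in\Sigma.
\end{equation}
There are only $O(N)$ weights of degree $O(N)$. So only $O(N)$ pairs of indices $i,j\in X_N$ can have $\mu_i\neq\mu_j$ in type $A$, or $(\mu_i,\mu_j)\neq(0,0)$ in the other types. By (\ref{many}), all but finitely many $\mu_i$ are zero, after a choice of the constant in type $A$. In particular, the $\mu_i$ are integers.

Suppose $\sum|\mu_i|\geq2$. Choose nonzero coordinates $\mu_i,\mu_{i'}$ with signs $\sigma,\sigma'$, allowing $i=i'$ if $|\mu_i|\geq2$. By (\ref{step}),
$$\mu-\sigma(\ep_i-\ep_j)-\sigma'(\ep_{i'}-\ep_{j'})\in\Sigma$$
for all distinct $j,j'\in X_N$ with $\mu_j=\mu_{j'}=0$. The number of these weights grows at least quadratically in $N$, while their degrees are $O(N)$. This is impossible. Thus every weight restricts on $S$ to $0$ or to some $\pm\ep_i$. The same count, with one step taken in each of two summands, shows that no weight is nonzero on two different summands.

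Choose an $\fh$-eigenvector $v\in W$ whose weight is nonzero on $S$. Any other summand $S'$ kills $v$, since otherwise a root vector of $S'$ would produce a weight nonzero on both. The vectors killed by the ideal $S'$ form a submodule, so $S'$ would kill $W$. Hence $[L,L]=S$, $L=\fh+S$, and $W=\mathcal{U}(S)v$.

For each sufficiently large finite set of indices, the corresponding finite-dimensional simple subalgebra of $S$ acts integrably on $W$. By our description of the weights, $v$ is a highest weight vector for it, of weight $\pm\ep_i$, for a suitable ordering. So $v$ generates the natural module or its dual. Taking the union, we see that $S$ consists either of all finitary traceless matrices in a weight basis of $W$, or of all finitary matrices preserving a form which pairs $\ep_i$ with $-\ep_i$. In the latter case, the sum of the degrees of two paired vectors is constant.

The closure of $S$ is therefore $\fgl(W)$, $\fso(W)$, or $\fsp(W)$. Finally, $S\subseteq\overline\fg$ and $\fg=[\fg,\fg]\subseteq\overline S$.\qed

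\section{Classification and Fock Space}

Propositions \ref{caseI}, \ref{caseII}, and \ref{caseIII} together give

\begin{theorem}\label{burnside}
Let $W$ be an infinite-dimensional bounded space, and let $\fg\subseteq\fgl(W)$ be a perfect, boundedly generated graded subalgebra acting irreducibly. Then either $\fg$ has a nonzero small graded quotient, or its closure is $\fgl(W)$, $\fso(W)$, or $\fsp(W)$.\qed
\end{theorem}

For simple algebras, we combine this with Mathieu's classification.

\begin{theorem}[\cite{M2}]\label{mathieu}
Let $\fg$ be a simple graded complex Lie algebra such that $\dim\fg_k$ is bounded by a polynomial in $|k|$. Then $\fg$ is finite-dimensional, a (possibly twisted) loop algebra, $\Der\C[t,t^{-1}]$, or a Cartan algebra of polynomial vector fields, graded by assigning degrees to the variables.
\end{theorem}

A {\it projective module} for $\fg$ is a graded space $W$ with a graded homomorphism $\fg\rightarrow\fgl(W)/\C1$. We write $\fg_W$ for the derived algebra of the preimage of $\fg$ in $\fgl(W)$.

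\begin{theorem}\label{main}
Let $\fg$ be a simple, boundedly generated graded Lie algebra, and let $W$ be a bounded irreducible projective module with $\dim W>1$. Then exactly one of the following holds.
\begin{itemize}
\item[{\rm (i)}] The components of $\fg$ are finite-dimensional, and $\fg$ is a finite-dimensional simple algebra, a (possibly twisted) loop algebra, $\Der\C[t]$, or $\Der\C[t,t^{-1}]$.
\item[{\rm (ii)}] The module $W$ is infinite-dimensional, and $\fg_W$ is dense in $\fgl(W)$, $\fso(W)$, or $\fsp(W)$.
\end{itemize}
\end{theorem}

\proof In (ii), $\fg_0$ is infinite-dimensional, so the cases are exclusive. By simplicity, $\fg$ embeds in $\fgl(W)/\C1$. We may thus assume that $W$ is infinite-dimensional. The preimage of $\fg$ is $\fg_W+\C1$, so $\fg_W$ is perfect, boundedly generated, and irreducible on $W$.

Suppose (ii) fails. By Theorem \ref{burnside}, $\fg_W/J$ is small for some proper graded ideal $J$. If $J$ mapped onto $\fg$, this quotient would be both abelian and perfect. Hence $J\subseteq\C1$, and $\fg$ is small. By Theorem \ref{mathieu}, it remains to exclude the Cartan algebras in $n\geq2$ variables.

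For these algebras, the degrees of the variables are nonzero and of one sign, and $\sum_{|k|\leq N}\dim\fg_k$ has order $N^n$. So $n=2$, and $\fg$ contains the Hamiltonian vector fields in variables $x,y$. Let $H\in\fg_W$ lift the field with Hamiltonian $xy$. For the rest of the proof, take generalized weights for $\C D+\C H$.

The Hamiltonians $xy^{j+1}$ with $j\geq-1$ give a copy of $\Der\C[t]$, with roots $j\ga$. The Hamiltonians $x^{j+1}y$ give another copy, with roots $j\gb$. Here $\ga$ and $\gb$ are linearly independent, and $\ga(H)=-\gb(H)=\pm1$. For $\gamma=\ga$ or $\gb$, the bracket of the vectors with roots $\pm\gamma$ has the form $aH+b$ with $a\neq0$. It has trace zero on every finite $\gamma$-string. So the average of $H$ over such a string, with multiplicities, is a constant depending only on $\gamma$. In particular, a coset of $\Z\gamma$ contains at most one finite string.

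Since $\Der\C[t]$ has no nontrivial finite-dimensional projective module, some coset of $\Z\ga$ contains infinitely many weights. It therefore contains a ray $\{\mu\pm n\ga\}$. On this ray, $H$ takes the values $\mu(H)\pm n$. The $\gb$-string through the $n$th weight is thus infinite or of length at least $n-O(1)$. This gives quadratically many weights of degree $O(N)$, contradicting boundedness.\qed

We now apply the construction of \cite{L}. Choose a homogeneous basis $\{w_i\}$ of $W$, and polarize $W$ by its part of nonnegative degree. The bosonic (resp.\ fermionic) Fock space $V$ is the symmetric (resp.\ exterior) algebra on
$$\bigoplus_{n<0}W_n\ \oplus\ \bigoplus_{n\geq0}W_n^*.$$
The normally ordered operators $f_x=\sum_i:(xw_i)w_i^*:$ define an action on $V$ of a central extension of $\fgl(W)$, and hence of a central extension $\widetilde\fg$ of $\fg_W$. They preserve the charge sectors $V_r$, where $r$ is the number of factors from $W$ minus the number of factors from its dual.

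\begin{corollary}\label{fock}
Let $\fg$ and $W$ be as in Theorem \ref{main}, and suppose that {\rm (i)} fails. Then $\widetilde\fg$ has the same invariant subspaces in $V$, and in every tensor power of $V$, as one of $\fgl(W)$, $\fso(W)$, or $\fsp(W)$. If $W$ has no nonzero $\fg_W$-invariant bilinear form, then every nonzero $V_r$ is irreducible.
\end{corollary}

\proof For fixed $v\in V$ and $k$, the vector $f_xv$ depends on only finitely many entries of $x\in\fgl(W)_k$. The same is true in tensor powers. So a subspace invariant under $\fg_W$ is invariant under its closure. If there is no invariant form, the closure is $\fgl(W)$. The diagonal matrix units then separate the monomials of $V_r$. The other matrix units move one factor, or create or remove a pair of factors, and these operations connect any two monomials of the same charge.\qed

In particular, the dual pair decompositions for classical algebras of infinite matrices (see \cite{W}) remain valid on restriction to $\widetilde\fg$.

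\section{Examples}

In this section we show that all cases of Theorem \ref{main} occur, give an application, and show that neither boundedness hypothesis can be omitted.

\begin{example}
(Occurrence of the cases)
\end{example}

Each algebra in (i) has a bounded irreducible module, namely its adjoint module. The finitary algebras $\fsl_\infty$, $\fso_\infty$, and $\fsp_\infty$, with their principal gradings and natural modules, give the three cases in (ii). Further instances of (ii) come from $\fgl_N$ over a generic quantum torus or over the differential operators on the circle, acting on $\C^N\otimes\C[t,t^{-1}]$. Here we take the derived algebra modulo its center. Density in these instances is known, and follows directly by interpolation.

\begin{example}
(Polynomial identities)
\end{example}

Let $\fg$ be simple and boundedly generated, with an infinite-dimensional component, and suppose that it satisfies a polynomial identity. Then every bounded irreducible projective module is one-dimensional. Otherwise $\fg_W$ would satisfy a multilinear identity, which would pass to its closure. By Theorem \ref{main}, the closure contains every $\fsl_n$, so it satisfies no such identity.

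This applies to the vector fields on a torus of dimension at least $2$, and to the simple algebra of Hamiltonian vector fields on a symplectic torus, graded by the degree in one variable. Results of this kind have been obtained before by calculation in individual algebras, as in \cite{Su}.

\begin{example}
(Unbounded generation)
\end{example}

Let $N$ have a basis $e_0,e_1,\ldots$ with $\deg e_i=2^i$, and let $\fg$ be the algebra of finitary traceless matrices in this basis. Then $W=\bigwedge^2N$ is irreducible, and $\dim W_n\leq1$. The component $\fg_0$ is infinite-dimensional, so (i) fails. The space $\fg.(e_0\wedge e_1)$ has infinite codimension in $W$, so (ii) fails as well.

\begin{example}
(Unbounded multiplicities)
\end{example}

The simple, finitely generated algebra $\Der\C[x,y]$ acts irreducibly on $W=\C[x,y]/\C$, where $\dim W_n=n+1$ for $n\geq1$. It satisfies neither (i) nor (ii). Thus the classification changes when the multiplicities are allowed to grow linearly.

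\end{document}
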